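\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Spectral stability and instability of Wilton ripples in deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
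\maketitle

\begin{abstract}
We decide the spectral stability of every small-amplitude Wilton ripple of the two-dimensional gravity--capillary water-wave equations in infinite depth, for all orders $n\ge2$ and all Floquet exponents. Exactly one family is stable: the negative branch of order two, whose entire spectrum is purely imaginary. On the positive branch of order two we find all the unstable spectrum. For positive Floquet exponents it consists of four isolas. Two of them, with growth rate of order $\e^{7/2}$ in the amplitude $\e$, were discovered by Hsiao, Maspero, Pasquali and Sun. The other two have growth rates of order $\e^2$ and $\e$, and the maximal growth rate is $\frac{\sqrt6}{8}\e(1+o(1))$. Every ripple of order $n\ge3$ is unstable through the decay of its $n$th harmonic. The proofs rest on a scalar quadratic operator pencil in conformal variables.
\end{abstract}

\tableofcontents

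\section{Introduction}

With gravity normalized to $1$ and surface tension $\kappa$, linear waves on deep water have frequency
\[
\Omega(\xi):=\sqrt{|\xi|(1+\kappa\xi^2)} .
\]
When $\kappa=1/n$ for an integer $n\ge2$, the wave numbers $1$ and $n$ travel at the same speed $c_n:=\sqrt{1+1/n}$. Wilton \cite{Wilton} noticed that the Stokes expansion breaks down at these values. We call \emph{Wilton ripple of order $n$} any traveling wave with $\kappa=1/n$ and minimal period $2\pi$ that has small amplitude and speed $c$ close to $c_n$. No symmetry is assumed. Amplitude is measured by $\tau:=\log|\zeta'|$, where $\zeta$ is the conformal parametrization of the surface (Section \ref{sec:2}). To first order $\tau=|D|\eta$, where $\eta$ is the elevation.

On the existence of these waves see \cite{CS79,RS,TJ,BBMM}. For $n=2$ Reeder and Shinbrot \cite{RS} constructed two branches,
\begin{equation}\label{branches}
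\eta=\e\Big(\cos x+\frac s2\cos2x\Big)+\cO(\e^2),\qquad c=c_2\Big(1+\frac s4\e\Big)+\cO(\e^2),\qquad \e>0,
\end{equation}
called \emph{positive} for $s=1$ and \emph{negative} for $s=-1$. Up to translations there are no other ripples of order two (Proposition \ref{prop:waves}).

\paragraph{Linear stability of Wilton ripples.}
Let $\cL$ be the water-wave operator linearized at a ripple in the moving frame, and let $\cL_\mu:=e^{-\im\mu x}\cL e^{\im\mu x}$ act on $2\pi$-periodic functions. The ripple is \emph{spectrally stable} if the $L^2(\R)$-spectrum of $\cL$ lies in $\im\R$, that is, if $\sigma(\cL_\mu)\subset\im\R$ for every Floquet exponent $\mu$.

Jones \cite{Jones} studied the second-order resonance by formal amplitude equations, and Trichtchenko, Deconinck and Wilkening \cite{TDW} computed spectra numerically. In finite depth, Hur and Yang \cite{HY} derived instability indices at nonzero resonances and evaluated them numerically; their treatment of Wilton ripples near the origin is partly formal. The closest result is due to Hsiao, Maspero, Pasquali and Sun \cite{HMPS}, and concerns the six eigenvalues near the origin for $n=2$. On the positive branch they found two isolas with growth rate of order $\e^{7/2}$ in a window $|\mu-\frac98\e^2|<\delta\e^2$. On the negative branch they proved that the six eigenvalues are imaginary for $\e^2\le\mu\le2\e^2$. This leaves open the stability of the negative branch, the true growth rate on the positive one, and the orders $n\ge3$. We settle the three questions.

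\begin{itemize}
\item \textbf{Notation.} Unless stated otherwise, $o(1)$ refers to the limit of zero amplitude with $n$ fixed, and $f\sim g$ means $f=(1+o(1))g$. We put $D:=-\im\partial_x$, $D_\mu:=D+\mu$, $e_k:=e^{\im kx}$, and $\sS:=\sgn(D)$ with $\sgn0=0$.
\end{itemize}

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is $\delta_n>0$ with the following property. A Wilton ripple of order $n$ with $\|\tau\|_{H^4(\T)}+|c-c_n|<\delta_n$ is spectrally stable if and only if $n=2$ and it lies on the negative branch.
\end{theorem}

The next two theorems describe the instabilities. Since $\sigma(\cL_\mu)$ is $1$-periodic in $\mu$ and $\sigma(\cL_{-\mu})=\overline{\sigma(\cL_\mu)}$, the range $0\le\mu\le\frac12$ determines the whole spectrum.

\begin{theorem}\label{thm:plus}
Let $n=2$, $s=1$, and let $\e>0$ be small. There are four open intervals $I_1,I_2,I_E,I_H\subset(0,\frac12)$ such that, for every $\mu\in[0,\frac12]$, the set $\sigma(\cL_\mu)\setminus\im\R$ consists of one pair $\{\lambda,-\bar\lambda\}$ for each of these intervals that contains $\mu$. Each pair merges on $\im\R$ at both ends of its interval, and so traces a closed curve, denoted $\Gamma_1,\Gamma_2,\Gamma_E,\Gamma_H$ respectively. Up to factors $1+o(1)$,
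\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
&\text{Floquet exponents}&\Im\lambda&\max\Re\lambda\\ \hline
\Gamma_1&3\cdot11^{-1/4}\e^{3/4}<\mu<6\cdot11^{-1/2}\e^{1/2}&\mu/\sqrt{24}&\frac{\sqrt6}{8}\,\e\\
\Gamma_2&\text{center }\sqrt{72/23}\,\e^{1/2},\ \text{length }\frac{55}{64}\sqrt{72/23}\,\e^{3/2}&-\sqrt{3\e/23}&\frac{55\sqrt6}{256}\,\e^2\\
\Gamma_E,\ \Gamma_H&\text{center }\frac98\e^2,\ \text{length }\frac{81}{32}\e^{9/2}&\pm\sqrt{9/8}\,\e&\frac{27\sqrt2}{128}\,\e^{7/2}
\end{array}
\]
Moreover, on $\Gamma_1$, uniformly for $\mu\in I_1$,
\begin{equation}\label{Gamma1}
6(\Re\lambda)^2=\Big(\frac{11}{24}\mu^2-\frac{27\e^3}{8\mu^2}\Big)\Big(\frac32\e-\frac{11}{24}\mu^2\Big)+o(\e\mu^2).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:high}
Let $n\ge3$, put $p_n:=\frac18\big(9n+8-\sqrt{81n^2+80n}\big)\in(0,\frac12)$, and define $k_n\in(0,1)$ by $k_n(n-k_n)=np_n$. For every sufficiently small Wilton ripple of order $n$, the amplitude $|\alpha_n|:=2|\hat\tau(n)|$ of the $n$th harmonic is nonzero. For $\mu$ in an open interval that shrinks to $1-k_n$, the operator $\cL_\mu$ has a pair of non-imaginary eigenvalues near $\im\sqrt{p_n(1-2p_n)}$. Their largest real part is $\sim\frac{\sqrt6}{4}p_n|\alpha_n|$.
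\end{theorem}

Three comments are in order.

\smallskip\noindent
\emph{1. The dominant instability.} The positive branch is much more unstable than the window of \cite{HMPS} shows: the maximal growth rate has order $\e$ rather than $\e^{7/2}$. It is reached at $\mu\sim\sqrt{18\e/11}$. In the coordinates $\lambda=\e x+\im\sqrt\e\,y$, the set $\Gamma_1\cup\overline{\Gamma_1}$ approaches the figure eight $6x^2=11y^2(\frac32-11y^2)$. Its two lobes are nevertheless separated by a gap of order $\e^{3/4}$.

\smallskip\noindent
\emph{2. The isolas $\Gamma_E$ and $\Gamma_H$.} These are the isolas of \cite{HMPS}. We give a short independent derivation, which yields the same constants. That paper also proves that $I_E\cap I_H=\emptyset$ and that these two isolas are strictly convex; we neither use nor reprove these facts.

\smallskip\noindent
\emph{3. Scope.} The results are spectral and concern infinite depth, and $\delta_n$ is not claimed to be uniform in $n$. We do not address nonlinear stability. For the passage from spectral to nonlinear instability of capillary waves see \cite{SZ}.

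\paragraph{Strategy of the proof.}
We write $\lambda=\im\omega$ and turn the eigenvalue problem into a scalar quadratic pencil $M(\omega,\mu)$. For $n=2$, an energy argument shows that all unstable spectrum concentrates at $(\omega,\mu)=(0,0)$. There the problem reduces to one holomorphic equation, whose principal part has only real roots at every relative scale of $\mu$ and $\e$. Instability can therefore arise only in the three regimes where the principal part has a double root. Each of them leads to a $2\times2$ matrix. For $n\ge3$ we use a resonant triad. The difficulty there is that $\alpha_n$ could a priori be too small to drive it. We exclude this by a positivity argument for the resonant Stokes coefficient.

\paragraph{Comparison with earlier methods.}
For non-resonant gravity--capillary Stokes waves, the spectrum near the origin in deep water is described in \cite{HW}. In finite depth Sun and Wahl\'en \cite{SW} obtained stability for all Floquet exponents, in a range of parameters, from the Krein signatures of the nonzero collisions (see also \cite{MS}). Lemma \ref{lem:origin} is a version of this idea. The substitution leading to our pencil is of the type introduced by Plotnikov \cite{Pl}, and second-order formulations in conformal variables are used numerically in \cite{DS}. The triads of Section \ref{sec:high} go back to McGoldrick \cite{McG}, and their instability is predicted by Hasselmann's criterion \cite{Has}. Isolating the top harmonic of each Taylor coefficient, as we do in Appendix \ref{app:A}, is also a tool of \cite{BCMV}.

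\section{Wilton ripples and the linearized problem}\label{sec:2}

\paragraph{The water waves equations.}
In a frame moving with speed $c$, the elevation $\eta$ and the surface potential $\psi$ solve
\begin{equation}\label{ww}
\eta_t=c\eta_x+G(\eta)\psi,\qquad
\psi_t=c\psi_x-\eta-\frac{\psi_x^2}2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}+\frac{\kappa\,\eta_{xx}}{(1+\eta_x^2)^{3/2}},
\end{equation}
where $G(\eta)$ is the Dirichlet--Neumann operator. Given a steady $2\pi$-periodic solution, let $\zeta$ map the lower half-plane conformally onto the fluid, with $\zeta(x)-x$ periodic and $\zeta'\to1$ at infinite depth. On the real axis write
\[
\zeta=X+\im Y,\qquad \log\zeta'=\tau+\im\theta,\qquad J:=|\zeta'|^2=e^{2\tau},\qquad \varphi:=X'/J,\qquad\chi:=\im Y'/J .
\]
The functions $\log\zeta'$, $\zeta'-1$ and $1/\zeta'-1=\varphi-\chi-1$ have only negative Fourier modes. Hence $\tau$ has zero mean, $\theta=\im\sS\tau$, and
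\begin{equation}\label{hilb}
\sS\varphi=\chi,\qquad\sS\chi=\varphi-1,\qquad\sS X'=-\im Y',\qquad\sS(\im Y')=1-X'.
\end{equation}
The fluid velocity $(V,B)$ on the surface satisfies $(V-c-\im B)\circ X=-c/\zeta'$. The curvature is $-e^{-\tau}|D|\tau$, and $|D|Y=X'-1$. Thus the steady problem is equivalent to Bernoulli's law
\begin{equation}\label{Phi}
\Phi(\tau,c):=\frac{c^2}2e^{-2\tau}+\kappa e^{-\tau}|D|\tau+|D|^{-1}(e^\tau\cos\theta-1)=0\quad\text{modulo constants},
\end{equation}
the constant being absorbed by a vertical translation.

\paragraph{Wilton ripples.}
The following description is proved in Appendix \ref{app:A}.

\begin{proposition}\label{prop:waves}
Let $\kappa=1/n$. After a translation, every solution of \eqref{Phi} of minimal period $2\pi$ near $(0,c_n)\in H^4(\T)\times\R$ is even and has the form
\[
\tau=\alpha_1\cos x+\alpha_n\cos nx+\tau_\perp(\alpha_1,\alpha_n,c),\qquad\alpha_1>0 .
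\]
Here $\tau_\perp=\cO(\alpha_1^2+\alpha_n^2)$ is a fixed analytic map with no modes $0,\pm1,\pm n$. The coefficient of $\alpha_1^j$ in $\tau_\perp(\alpha_1,0,c)$ is a trigonometric polynomial of degree at most $j$. Moreover:
\begin{itemize}
\item[(i)] $\alpha_n\ne0$ and $\alpha_1^n=o(|\alpha_n|)$.
\item[(ii)] For $n=2$ the solutions form two curves, analytic in $\e:=\alpha_1$, with $\alpha_2=s\e+\cO(\e^2)$ and $c^2=\frac32+\frac34s\e+\cO(\e^2)$, $s=\pm1$.
\end{itemize}
\end{proposition}

The curves in (ii) are the branches \eqref{branches}. Our $\e$ agrees with that of \cite{HMPS} up to $\cO(\e^2)$.

\paragraph{Linearization.}
We use the standard form of the linearization of \eqref{ww} at a periodic traveling wave, see \cite[Section 2]{HMPS} and \cite{NS}. In the unknowns $u=X'\,\hat\eta\circ X$ and $v=(\hat\psi-B\hat\eta)\circ X$, where $(\hat\eta,\hat\psi)$ is the perturbation, it is given by
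\begin{equation}\label{L}
\cL=\begin{pmatrix}\partial_x\circ\frac cJ&|D|\\-\cS&\frac cJ\,\partial_x\end{pmatrix},\qquad
\cS=\frac{1+((V-c)B_x)\circ X}{X'}-\frac\kappa{X'}\,\partial_x\circ (X')^2e^{-3\tau}\,\partial_x\circ\frac1{X'} .
\end{equation}
Here we used $(c-V\circ X)/X'=c/J$. The operators $\cL_\mu$ on $L^2(\T)^2$, with domain $H^2\times H^1$, have compact resolvent and depend continuously on $\mu$. The $L^2(\R)$-spectrum of $\cL$ is the union of their spectra.

\begin{lemma}\label{lem:pencil}
Let $W:=\big(J+c^2|D|\varphi+\kappa(e^\tau\varphi')'\big)/\varphi$. For $\mu\notin\Z$, the number $\im\omega$ is an eigenvalue of $\cL_\mu$ if and only if the operator
\begin{equation}\label{M}
M(\omega,\mu):=\kappa D_\mu e^\tau D_\mu+W-(\omega J-cD_\mu)|D_\mu|^{-1}(\omega J-cD_\mu)
\end{equation}
has a nontrivial kernel in $H^2(\T)$. Moreover $A:=\kappa De^\tau D+W-c^2|D|$ satisfies
\begin{equation}\label{sym}
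A\varphi=J,\qquad A\chi=0 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $J\cS J$ is a real symmetric differential operator of order two with leading coefficient $-\kappa e^\tau$. Hence $J\cS J=\kappa De^\tau D+W$ for some function $W$. Put $u=Jw$. The first row of the eigenvalue equation gives $v=\im|D_\mu|^{-1}(\omega J-cD_\mu)w$. The second row, multiplied by $J$, then becomes $Mw=0$.

Raising $\eta$ by a constant changes the right-hand side of \eqref{ww} by minus that constant in the second component. So $\cL$ maps $(X',-B\circ X)=(J\varphi,-\im c\chi)$ to $(0,-1)$. By invariance under horizontal translations, $\cL$ annihilates $(Y',V\circ X)=(-\im J\chi,\,c-c\varphi)$. By \eqref{hilb}, the second rows of these two identities are \eqref{sym}. The first identity in \eqref{sym} determines $W$.
\end{proof}

We call $\omega$ a \emph{root} if $M(\omega,\mu)$ has a nontrivial kernel. Unstable eigenvalues correspond to nonreal roots. The functions $\tau$ and $W$ are real and even. So the matrix of $M$ in the basis $(e_k)$ is symmetric, it is real for real $\omega,\mu$, and nonreal roots come in conjugate pairs. We write $f\cdot g:=\sum_k\hat f(k)\hat g(k)$. To \emph{eliminate} a set of coordinates on which such a matrix is invertible means to pass to the Schur complement. This preserves symmetry, holomorphy and the roots.

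\paragraph{The flat surface.}
For $\tau=0$ and $c=c_n$, the pencil multiplies $e_k$ by $m(k+\mu,\omega)$, where
\begin{equation}\label{m}
m(\xi,\omega):=\frac{\Omega(\xi)^2-(\omega-c_n\xi)^2}{|\xi|}=\frac{(|\xi|-1)(|\xi|-n)}n+2c_n\omega\sgn\xi-\frac{\omega^2}{|\xi|}.
\end{equation}
To first order $W=1+(3+\kappa D^2-c_n^2|D|)\tau$, which equals $1+2\tau$ on the modes $\pm1,\pm n$. Hence the part of $M$ that is linear in $\tau=\alpha_1\cos x+\alpha_n\cos nx$ has the entries
\begin{equation}\label{M1}
\hat\tau(j-k)\Big[\kappa\xi\xi'+2+2c_n\omega(\sgn\xi+\sgn\xi')-2\omega^2\Big(\frac1{|\xi|}+\frac1{|\xi'|}\Big)\Big],\qquad\xi=j+\mu,\quad\xi'=k+\mu .
\end{equation}

\begin{lemma}\label{lem:disp}
Let $\kappa=1/n$ and $h(\xi):=\Omega(\xi)-c_n\xi$.
\begin{itemize}
\item[(i)] The function $h$ vanishes only at $0,1,n$, is negative exactly on $(1,n)$, and is strictly convex on $[n-1,\infty)$.
\item[(ii)] For $0<k<n$ and $p:=k(n-k)/n$, the function $h(k)+h(n-k)$ is a positive analytic multiple of $4p^2-(9n+8)p+4(n+1)$. At its zeros, $2\Omega(k)\Omega(n-k)=3np$.
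\item[(iii)] If $n=2$, $k_1,k_2\notin\Z$ and $k_1+k_2\in\Z$, then $h(k_1)+h(k_2)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\xi>0$ we have $\Omega^2-c_n^2\xi^2=\xi(\xi-1)(\xi-n)/n$, and $\Omega''$ has the sign of $3\kappa^2\xi^4+6\kappa\xi^2-1$.

(ii) We have $h(k)+h(n-k)=\Omega(k)+\Omega(n-k)-\Omega(n)$. Square twice, using
\[
\Omega(n)^2-\Omega(k)^2-\Omega(n-k)^2=3np,\qquad\Omega(k)^2\Omega(n-k)^2=np(1+n-2p+p^2).
\]

(iii) By (i) we may assume $1<k_1<2$. Let $l:=k_1+k_2$. If $l\le1$, then $\Omega(k_1)>c_2\ge c_2l$, so the sum is positive. If $l=2$, the quadratic in (ii) is $2(1-2p)(6-p)$, which is positive because $p<\frac12$. If $l=3$, both terms are negative. If $l\ge4$, convexity gives $h(k_1)+h(k_2)>2h(l/2)\ge0$.
\end{proof}

\section{Collisions of eigenvalues}

We first show that, for $n=2$, instability can only arise near the origin.

\begin{lemma}\label{lem:origin}
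Let $n=2$, $s=\pm1$, $\e_j\to0$ and $\mu_j\in(0,\frac12]$, and let $\omega_j$ be nonreal roots for these parameters. Then $\mu_j\to0$ and $\omega_j\to0$.
\end{lemma}

\begin{proof}
Drop the index, and let $Mw=0$ with $\|w\|_{L^2}=1$. Then $\mathsf a+2\mathsf b\omega-\mathsf m\omega^2=0$, with the real coefficients
\[
\mathsf a=\big((\kappa D_\mu e^\tau D_\mu+W-c^2|D_\mu|)w,w\big)_{L^2},\qquad
\mathsf b=c\Re(\sgn(D_\mu)w,Jw)_{L^2},\qquad
\mathsf m=\||D_\mu|^{-1/2}Jw\|_{L^2}^2>0 .
\]
Since $\omega$ is not real,
\begin{equation}\label{vieta}
\mathsf b=\mathsf m\Re\omega,\qquad\mathsf a=-\mathsf m|\omega|^2<0 .
\end{equation}
As $\mathsf a<0$, the function $w$ is bounded in $H^1$. The inequality $\|Jw\|^2\le\mathsf m^{1/2}\||D_\mu|^{1/2}Jw\|$ then bounds $\mathsf m$ from below. By \eqref{m}, $m(k+\mu,0)\ge-\mu/2$ for all $k\in\Z$, so $\mathsf a\ge-C(\mu+\e)$. Hence $|\omega|^2\le C(\mu+\e)$, and it suffices to prove that $\mu_j\to0$.

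Otherwise, along a subsequence, $\mu_j\to\mu_*\in(0,\frac12]$, $\omega_j\to\omega_*$, and $w_j\to w_*\neq0$ weakly in $H^1$ and strongly in $L^2$. Every mode $\xi=k+\mu_*$ present in $w_*$ satisfies $m(\xi,\omega_*)=0$. So $\omega_*$ is real and $c_2\xi-\omega_*=\pm\Omega(\xi)\neq0$. The first identity in \eqref{vieta} passes to the limit and gives
\[
\sum_k\frac{c_2\xi-\omega_*}{|\xi|}\,|\hat w_*(k)|^2=0 .
\]
Thus both signs occur: there are $\xi,\xi'\in\mu_*+\Z$ with $c_2\xi-\omega_*=\Omega(\xi)$ and $c_2\xi'-\omega_*=-\Omega(\xi')$. Then $h(\xi)+h(-\xi')=0$, which contradicts Lemma \ref{lem:disp}(iii).
\end{proof}

The next lemma describes a transversal collision of two roots.

\begin{lemma}\label{lem:coll}
Let $f_1,f_2,g$ be holomorphic in $(z,\nu)$ on a fixed neighborhood of $(z_*,\nu_*)\in\R^2$, real for real arguments, and dependent on the wave. Suppose that $(f_1,f_2,g)\to(f_1^*,f_2^*,0)$ uniformly as the amplitude tends to zero, and that at $(z_*,\nu_*)$
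\[
f_1^*=f_2^*=0,\qquad\varkappa:=\partial_zf_1^*\,\partial_zf_2^*\ne0,\qquad
\varsigma:=\Big|\frac{\partial_\nu f_1^*}{\partial_zf_1^*}-\frac{\partial_\nu f_2^*}{\partial_zf_2^*}\Big|\ne0 .
\]
Let $(z_0,\nu_0)\to(z_*,\nu_*)$ be the real common zero of $f_1$ and $f_2$, and let $\gamma:=|g(z_0,\nu_0)|$. On a smaller fixed neighborhood, and for small amplitude, the equation $f_1f_2=g^2$ has two solutions $z$ for each real $\nu$.
\begin{itemize}
\item[(i)] If $\varkappa>0$, they are real.
\item[(ii)] If $\varkappa<0$ and $\gamma\ne0$, they are nonreal exactly for $\nu$ in an open interval containing $\nu_0$, and coincide at its ends. The interval has length $\sim4\gamma/(\varsigma\sqrt{|\varkappa|})$, and $\max|\Im z|\sim\gamma/\sqrt{|\varkappa|}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f_j=(z-z_j(\nu))h_j$ with $h_j\ne0$. Put $z_m:=\frac12(z_1+z_2)$, $z_d:=\frac12(z_1-z_2)$ and $\tilde g:=g/\sqrt{\pm h_1h_2}$, where $\pm$ is the sign of $\varkappa$. The equation becomes
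\[
(z-z_m)^2\mp\tilde g^2=z_d^2 .
\]
By Cauchy's estimates, $\tilde g$ and its derivatives are $o(1)$. By Rouch\'e's theorem there are two solutions in a fixed disc centered at $z_*$. They are both real or complex conjugate.

In case (i) the left side is at most $z_d^2$ at $z=z_1$ and exceeds $z_d^2$ at the ends of the real diameter. So there is a real solution.

In case (ii) the left side $\phi$ satisfies $\partial_z^2\phi=2+o(1)$. It has one critical point $z_c(\nu)$, which is real and solves $z_c-z_m=-\tilde g\,\partial_z\tilde g$. The critical value is $\hat g^2$, where $\hat g(\nu):=\tilde g\sqrt{1+(\partial_z\tilde g)^2}\,|_{z=z_c}$. Thus the equation reads $(1+o(1))(z-z_c)^2=z_d^2-\hat g^2$. By convexity of $\phi$ on the real axis, the solutions are nonreal exactly when $|z_d|<|\hat g|$, and then $|\Im z|\sim(\hat g^2-z_d^2)^{1/2}$. At $\nu_0$ we have $z_d=0$, $z_m=z_0$ and $|z_c-z_0|=o(|\hat g|)$, so $|\hat g(\nu_0)|\sim\gamma/\sqrt{|\varkappa|}$. Finally $\hat g'=o(1)$, while $|z_d'|$ is bounded below and $|z_d'(\nu_0)|\to\varsigma/2$. Hence $z_d+\hat g$ and $z_d-\hat g$ are strictly monotone in the same direction. Their product is negative exactly between their zeros, and there $\hat g\sim\hat g(\nu_0)$. This gives (ii).
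\end{proof}

\section{Matrix representation near the origin}\label{sec:4}

In Sections \ref{sec:4} and \ref{sec:5} we take $n=2$ and $s=\pm1$, and we set
\[
a:=\tfrac32\e,\qquad\sigma_1:=\sqrt6\,\omega-\tfrac12\mu,\qquad\sigma_2:=\sqrt6\,\omega+\tfrac12\mu,\qquad\rho:=|\omega|+|\mu| .
\]
The pencil is singular at $\mu=0$ only through the zero mode of $|D_\mu|^{-1}$. Let $G_\mu$ be the Fourier multiplier with symbol $(|k|+\mu\sgn k)^{-1}$ for $k\ne0$ and $0$ for $k=0$. For $0<\mu\le\frac12$ we have $Mw=Nw-\mu^{-1}(\ell\cdot w)\ell$, where $\ell:=\omega J-c\mu$ and
\begin{equation}\label{N}
N:=\tfrac12D_\mu e^\tau D_\mu+W-c^2(|D|+\mu\sS)+c\omega(J\sS+\sS J)-\omega^2JG_\mu J .
\end{equation}
The operator $N\colon H^2\to L^2$ is holomorphic in $(\omega,\mu,\e)$ near the origin, and $N=A$ for $\omega=\mu=0$. At the origin its symbol is $\frac12(|k|-1)(|k|-2)$, with kernel $\cV:=\operatorname{span}\{e_{\pm1},e_{\pm2}\}$.

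The equation $Mw=0$ is equivalent to the system $Nw+q\ell=0$, $\ell\cdot w+\mu q=0$, with an extra unknown $q\in\mathbb C$. Let $Q$ be the orthogonal projector onto $\cV^\perp$, and let $R:=Q(QNQ)^{-1}Q$. Eliminating $\cV^\perp$ leaves the symmetric $5\times5$ matrix
\begin{equation}\label{five}
\begin{pmatrix}T&b\\b^{\top}&d\end{pmatrix},\qquad T:=(N-NRN)|_\cV,\qquad b:=\ell-NR\ell,\qquad d:=\mu-\ell\cdot R\ell .
\end{equation}
The small roots are the zeros of its determinant $F:=d\det T-b\cdot\adj(T)b$.

\begin{proposition}\label{prop:T}
We have $b=\cO(\e\rho)$ and $d=\mu-\omega^2+\cO\big((\rho+\e)(|\mu|+|\omega|^2)\big)$. The entries of $T$ in the basis $(e_k)$ are
\begin{align*}
T_{\pm1,\pm1}&=\pm\sigma_1-\tfrac12sa+\tfrac12\mu^2-\omega^2+\cO(\e^2+\e\rho+\rho^3),&T_{1,-1}&=\tfrac12sa+\cO(\e^2+\e\rho),\\
T_{\pm2,\pm2}&=\pm\sigma_2-sa+\tfrac12\mu^2-\tfrac12\omega^2+\cO(\e^2+\e\rho+\rho^3),&T_{\pm1,\pm2}&=a+\cO(\e^2+\e\rho),\\
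T_{2,-2}&=-\tfrac13a^2+\cO(\e^3+\e^2\rho),&T_{\pm1,\mp2}&=\cO(\e^2).
\end{align*}
\end{proposition}

\begin{proof}
At $\e=0$ the operator $N$ is diagonal and $\ell$ is constant. Hence $b=0$, $\ell\cdot R\ell=(\omega-c_2\mu)^2/(1+\frac12\mu^2)$, and $T$ has the diagonal entries $m(k+\mu,\omega)$. As $\ell=\cO(\rho)$, this gives the claims on $b$ and $d$, and expanding \eqref{m} gives the terms of $T$ that do not contain $\e$.

The $\cV$-block of $NRN$ is $\cO(\e^2)$. At $\omega=\mu=0$, the terms of order $\e$ in $N_{jk}$ are
\[
\big(\tfrac12jk+2\big)\hat\tau(j-k)-\tfrac34s\e|k|\delta_{jk},\qquad\text{with }\hat\tau(\pm1)=\tfrac12\e,\quad\hat\tau(\pm2)=\tfrac12s\e .
\]
For all $\omega$ and $\mu$, the term of order $\e$ in $N$ shifts frequencies by at most $2$. So $T_{\pm1,\mp2}$ and $T_{2,-2}$ are $\cO(\e^2)$. The leading coefficient of $T_{2,-2}$ is computed in Appendix \ref{app:B}.
\end{proof}

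Let $e_k^\pm:=(e_k\pm e_{-k})/\sqrt2$. In the basis $(e_1^+,e_2^+,e_1^-,e_2^-)$, the linear part of $T$ and its determinant are
\begin{equation}\label{T1}
T^{(1)}=\begin{pmatrix}0&a&\sigma_1&0\\a&-sa&0&\sigma_2\\\sigma_1&0&-sa&a\\0&\sigma_2&a&-sa\end{pmatrix},\qquad
P:=\det T^{(1)}=\sigma_1\big(\sigma_1\sigma_2^2-a^2(\sigma_1+2\sigma_2)\big).
\end{equation}

\begin{lemma}\label{lem:F}
For small complex $\omega,\mu$ and small $\e>0$,
\[
F=(\mu-\omega^2)P+\cO\big((|\mu|+|\omega|^2)\,\rho^2(\rho+\e)^3\big).
\]
\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ conjugates $N(\omega,\mu)$ to $N(-\omega,-\mu)$. The function $\ell$ is even in $x$ and odd in $(\omega,\mu)$. Consequently $\det T$ and $b\cdot\adj(T)b$ are even in $(\omega,\mu)$, and the part of $b$ that is linear in $(\omega,\mu)$ is an even function of $x$.

At $\omega=\mu=0$ the matrix $T$ splits into blocks $T_+$ and $T_-$, acting on even and odd functions. Since $\chi\neq0$ is odd and $A\chi=0$, we have $\det T_-=0$. So at $\omega=\mu=0$ we have $\det T=0$, and $\adj T$ vanishes on even functions.

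It follows that each Taylor monomial of $\det T-P$ has degree at least $2$ in $(\omega,\mu)$ and total degree at least $5$. Each monomial of $b\cdot\adj(T)b$ has degree at least $4$ in $(\omega,\mu)$ and total degree at least $7$. Therefore
\[
\det T=P+\cO\big(\rho^2(\rho+\e)^3\big),\qquad b\cdot\adj(T)b=\cO\big(\rho^4(\rho+\e)^3\big).
\]
We conclude using the expansion of $d$ and the bounds $P=\cO(\rho^2(\rho+\e)^2)$ and $\rho^2=\cO(|\mu|+|\omega|^2)$.
\end{proof}

\begin{proposition}\label{prop:regimes}
In the setting of Lemma \ref{lem:origin}, one of the following holds along a subsequence:
\begin{itemize}
\item[(a)] $\mu/\e^2\to\frac98$ and $\omega/\e\to\pm\sqrt{9/8}$;
\item[(b)] $\e/\mu\to0$ and $\sigma_1/\mu\to0$;
\item[(c)] $\e/\mu\to0$ and $\sigma_2/\mu\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:origin}, $\rho_j:=|\omega_j|+\mu_j\to0$. Along a subsequence,
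\[
\frac{\omega_j}{\rho_j}\to z_*,\qquad\frac{\mu_j}{\rho_j}\to\nu=1-|z_*|,\qquad\frac{\rho_j^2}{\mu_j+\rho_j^2}\to\vartheta,\qquad\frac{\rho_j}{\rho_j+a_j}\to t .
\]
By Lemma \ref{lem:F}, the functions $F(\rho_jz,\mu_j,\e_j)\big/\big((\mu_j+\rho_j^2)\rho_j^2(\rho_j+a_j)^2\big)$ converge locally uniformly to the nonzero polynomial
\[
F_*(z)=(1-\vartheta-\vartheta z^2)\;y_1\big(t^2y_1y_2^2-(1-t)^2(y_1+2y_2)\big),\qquad y_1:=\sqrt6z-\tfrac\nu2,\quad y_2:=y_1+\nu .
\]
Since $\omega_j$ and $\bar\omega_j$ are distinct zeros, Hurwitz's theorem shows that $z_*$ is a nonreal zero or a multiple zero of $F_*$.

Suppose that $\nu>0$, so that $\vartheta=0$. If $t=0$, then $F_*=-y_1(y_1+2y_2)$ has two simple real zeros. If $0<t<1$, the cubic factor is positive at $y_1=-\nu$ and negative at $y_1=0$, and its leading coefficient is positive. So $F_*$ has four simple real zeros. Hence $t=1$ and $F_*=y_1^2y_2^2$, which gives (b) or (c).

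Suppose that $\nu=0$. Then $|z_*|=1$ and $F_*=18z^2(1-\vartheta-\vartheta z^2)(2t^2z^2-(1-t)^2)$. All zeros are real, so $z_*=\pm1$ and both of the last two factors vanish there. Thus $\vartheta=\frac12$ and $2t^2=(1-t)^2$. This means $\mu_j\sim\omega_j^2\sim a_j^2/2$, which is (a).
\end{proof}

\section{Spectral analysis of the ripples of order two}\label{sec:5}

\subsection{Collision with the long waves}\label{sub:a}

For regime (a), put $\omega=\e z$ and $\mu=\e^2\nu$, with $(z,\nu)$ near $(z_*,\frac98)$, where $z_*=\iota\sqrt{9/8}$ and $\iota=\pm1$. Then $\e^{-1}T$ converges to the matrix $T_*(z)$ given by \eqref{T1} with $a=\frac32$ and $\sigma_1=\sigma_2=\sqrt6z$. The kernel of $T_*(z_*)$ is spanned by
\[
v:=\Big(1,\,-s,\,\frac{\iota s}{\sqrt3},\,-\frac{2\iota}{\sqrt3}\Big),\qquad\text{and}\qquad v\cdot T_*'(z_*)v=6\sqrt2\,\iota s .
\]
Eliminate from \eqref{five} the orthogonal complement of $v$ in $\cV$, on which the inverse of $T$ is $\cO(\e^{-1})$. As $b=\cO(\e^2)$, we obtain
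\[
\begin{pmatrix}\e f_1&\e^{3/2}g\\\e^{3/2}g&\e^2f_2\end{pmatrix},\qquad f_1=f_1^*(z)+\cO(\e),\qquad f_2=\nu-z^2+\cO(\e),\qquad g=\cO(\e^{1/2}),
\]
with $f_1^*(z_*)=0$ and $\partial_zf_1^*(z_*)=6\sqrt2\,\iota s$. Lemma \ref{lem:coll} applies, with $\varkappa=-18s$ and $\varsigma=\sqrt2/3$. For $s=-1$ the roots are therefore real. For $s=1$ we need the size of the coupling.

\begin{lemma}\label{lem:gamma}
At the common zero of $f_1$ and $f_2$ we have $|g|\sim\frac{81}{64}\e^{5/2}$.
\end{lemma}

\begin{proof}
Since $f_1=0$, undoing the eliminations gives a function $w=v+o(1)$ with $Nw=0$ and $\e^{3/2}g=\ell\cdot w$. Since $f_2=0$, we have $\mu\sim\omega^2$. We show that $\ell$ is close to the range of $N$. By \eqref{hilb},
\[
(J\sS+\sS J)\varphi=0,\qquad(J\sS+\sS J)\chi=1-J .
\]
Up to $\cO(\e^2)$ we have $\varphi=1-\tau$, $J\varphi=1+\tau$ and $\chi=J\chi=-\sS\tau$. To the same accuracy $\tau=\e(\cos x+s\cos2x)$, so that $(\frac32\sS-\frac12D)\tau=\sS y$ with $y:=|D|^{-1}\tau$. Now use \eqref{N} and \eqref{sym}, with $\omega=\cO(\e)$ and $\mu=\cO(\e^2)$:
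\begin{align*}
N\varphi&=J-\omega^2y+\mu\sS y+\cO(\e^4),\\
N\chi&=c\omega(1-J)+\omega^2\sS y+\mu\big(\tfrac32-|D|\big)\tau+\cO(\e^4).
\end{align*}
Consequently
\[
N\Big((\omega-c\mu)\varphi-\frac\mu\omega\chi\Big)=\ell-\omega^3y-\frac{\mu^2}\omega\big(\tfrac32-|D|\big)\tau+\cO(\e^5)=\ell-\tfrac32\omega^3\e\cos x+o(\e^4).
\]
Pair this with $w$. Since $N$ is symmetric, $Nw=0$ and $\cos x\cdot v=1/\sqrt2$, we get
\[
|\ell\cdot w|\sim\frac3{2\sqrt2}\Big(\frac98\Big)^{3/2}\e^4=\frac{81}{64}\e^4 .\qedhere
\]
\end{proof}

For $s=1$ and each sign $\iota$, Lemma \ref{lem:coll}(ii) now gives one interval of Floquet exponents. Its length is $\sim\frac{81}{32}\e^{9/2}$, and on it $\max|\Im\omega|\sim\frac{27\sqrt2}{128}\e^{7/2}$. These are $I_E$ for $\iota=1$ and $I_H$ for $\iota=-1$.

\subsection{The sidebands of the first harmonic}\label{sub:b}

For regime (b), we allow $\mu$ to be complex. In this subsection $o(\cdot)$ refers to the limit $|\mu|+\e/|\mu|+|\sigma_1/\mu|\to0$. In this limit $\omega\sim\mu/\sqrt{24}$, $\sigma_2\sim\mu$ and $d\sim\mu$. Eliminating the last coordinate in \eqref{five} changes $T$ by $\cO(\e^2|\mu|)$, so the expansions of Proposition \ref{prop:T} remain valid. All their remainders are $o(|\mu|^2)$.

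Put $\beta_1:=\frac12-\frac1{24}=\frac{11}{24}$. The blocks of $T$ on $(e_1^+,e_1^-)$ and on $(e_2^+,e_2^-)$ are
\[
\begin{pmatrix}\beta_1\mu^2&\sigma_1\\\sigma_1&\beta_1\mu^2-sa\end{pmatrix}+o(|\mu|^2),\qquad
\begin{pmatrix}-sa&\sigma_2\\\sigma_2&-sa\end{pmatrix}+\cO(|\mu|^2),
\]
and they are coupled by $a\,\mathrm{Id}+\cO(\e|\mu|)$. The inverse of the second block has diagonal entries $(1+o(1))sa/\mu^2+\cO(1)$ and off-diagonal entries $(1+o(1))/\mu$. Define
\[
U_+:=\beta_1\mu^2-\frac{sa^3}{\mu^2},\quad U_-:=\beta_1\mu^2-sa,\qquad
r_+:=|\mu|^2+\frac{a^3}{|\mu|^2},\quad r_-:=|\mu|^2+a,\quad r:=\sqrt{r_+r_-}.
\]
Note that $\max(|\mu|^2,a^2/|\mu|)\le r=o(|\mu|)$ and $\e^2=o(|\mu|^2)$. Eliminating the second block therefore gives
\[
K=\begin{pmatrix}U_++o(r_+)&\sigma_1-a^2/\mu+o(r)\\\sigma_1-a^2/\mu+o(r)&U_-+o(r_-)\end{pmatrix},\qquad
\det K=U_+U_--\Big(\sigma_1-\frac{a^2}\mu\Big)^2+o(r^2+|\sigma_1|^2).
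\]
Fix a small $\delta>0$ and let $|\mu|+\e/|\mu|$ be small enough. By Rouch\'e's theorem, $\det K$ has exactly two zeros $\sigma_1',\sigma_1''$ in $|\sigma_1|\le\delta|\mu|$, and both are $\cO(r)$. After division by $r$ they are $o(1)$-close to the zeros of the quadratic. Hence
\begin{equation}\label{Delta}
\Delta(\mu):=\tfrac14(\sigma_1'-\sigma_1'')^2=U_+U_-+o(r^2).
\end{equation}
The function $\Delta$ is holomorphic in $\mu$ and real for real $\mu$. For $\mu>0$ the two roots are nonreal exactly when $\Delta<0$, and then $6(\Im\omega)^2=-\Delta$.

If $s=-1$ and $\mu>0$, then $U_+U_-\ge\beta_1^2r^2$, so the roots are real.

If $s=1$, then $U_+$ and $U_-$ vanish respectively at
\[
\mu_1:=(a^3/\beta_1)^{1/4}=3\cdot11^{-1/4}\e^{3/4},\qquad\mu_2:=(a/\beta_1)^{1/2}=6\cdot11^{-1/2}\e^{1/2}.
\]
For $\mu>0$ outside the two discs $|\mu/\mu_j-1|<\frac1{10}$, the ratio $U_+U_-/r^2$ is bounded away from zero, so $\Delta$ has its sign. On these discs, $\Delta(\mu_j\nu)/r(\mu_j)^2$ converges uniformly as $\e\to0$. The limit is a nonzero multiple of $\nu^2-\nu^{-2}$ for $j=1$, and of $\nu^2(\nu^2-1)$ for $j=2$. By Hurwitz's theorem $\Delta$ has exactly one zero in each disc. This zero is simple, hence real, and is $\sim\mu_j$. So $\Delta<0$ exactly on the interval $I_1$ between the two zeros.

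On $I_1$ we have $r^2=\cO(\e\mu^2)$, and \eqref{Delta} gives \eqref{Gamma1}. Also $-U_+U_-\le\beta_1\mu^2(a-\beta_1\mu^2)\le a^2/4$ on $(\mu_1,\mu_2)$, with asymptotic equality when $\beta_1\mu^2\sim a/2$. Therefore $\max|\Im\omega|\sim a/(2\sqrt6)=\frac{\sqrt6}8\e$.

\subsection{The sidebands of the second harmonic}\label{sub:c}

For regime (c), let $o(\cdot)$ refer to the limit $|\mu|+\e/|\mu|+|\sigma_2/\mu|\to0$. Now $\omega\sim-\mu/\sqrt{24}$ and $\sigma_1\sim-\mu$. Put $\beta_2:=\frac12-\frac1{48}=\frac{23}{48}$ and $U:=\beta_2\mu^2-sa$. We eliminate the last coordinate as before, and then the modes $e_{\pm1}$. Their block has inverse $\cO(1/|\mu|)$, so its elimination contributes $\cO(\e^2/|\mu|)=o(a)$. In the basis $(e_2,e_{-2})$ we obtain
\begin{equation}\label{K2}
K=\begin{pmatrix}U+\sigma_2&0\\0&U-\sigma_2\end{pmatrix}+o(r_-).
\end{equation}
As above, there are exactly two roots, $\sigma_2=\pm U+o(r_-)$. Conjugate roots have the same real part. Hence, along a sequence of nonreal roots, $U=o(r_-)$. This is impossible for $s=-1$. For $s=1$ it forces $\mu^2\sim a/\beta_2$ and $\sigma_2=o(\e)$.

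So let $s=1$, $\sigma_2=\e z$ and $\mu=\sqrt\e\,\nu$, with $(z,\nu)$ near $(0,\nu_*)$, where $\nu_*:=\sqrt{72/23}$. By \eqref{K2}, the diagonal entries $f_1,f_2$ of $K/\e$ converge to $\pm z+\beta_2\nu^2-\frac32$, and the off-diagonal entry $g$ tends to $0$. Lemma \ref{lem:coll} applies, with $\varkappa=-1$ and $\varsigma=4\beta_2\nu_*=6/\nu_*$.

It remains to compute $g$. The inverse of the block on $e_{\pm1}$ has off-diagonal entries $\sim a/(2\mu^2)$. In the Schur complement, the terms that contain $T_{2,-1}$ or $T_{1,-2}$ are $\cO(\e^3/|\mu|)=o(\e^2)$. Thus, at the common zero of $f_1$ and $f_2$,
\[
\e g=T_{2,-2}-T_{2,1}\,\frac{a}{2\mu^2}\,T_{-1,-2}+o(\e^2)\sim-\Big(\frac13+\frac{\beta_2}2\Big)a^2=-\frac{165}{128}\e^2 .
\]
By Lemma \ref{lem:coll}(ii), the roots are nonreal exactly on an interval $I_2$ of length $\sim\frac{55}{64}\nu_*\e^{3/2}$, and there
\[
\max|\Im\omega|\sim\frac{165}{128\sqrt6}\e^2=\frac{55\sqrt6}{256}\e^2 .
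\]

\begin{proof}[Proof of Theorem \ref{thm:plus}, and of Theorem \ref{thm:main} for $n=2$]
For $s=1$ we have constructed the four families of nonreal roots, and $\lambda=\im\omega$ has the stated asymptotics. Suppose that, along a sequence $\e_j\to0$, there were a further nonreal root for $s=1$, or any nonreal root for $s=-1$, with $\mu_j\in(0,\frac12]$. By Proposition \ref{prop:regimes}, a subsequence would enter one of the regions of Sections \ref{sub:a}--\ref{sub:c}. There we have listed all the nonreal roots, a contradiction.

Finally, a non-imaginary eigenvalue of $\cL_0$ would persist for all small $\mu>0$, by continuity of isolated eigenvalues. But we have just seen that there is none for $0<\mu<\e^2$. By Proposition \ref{prop:waves}(ii), every ripple of order two lies on one of the two branches, so the proof is complete.
\end{proof}

\section{Spectral analysis of the ripples of higher order}\label{sec:high}

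Let $n\ge3$. The quadratic in Lemma \ref{lem:disp}(ii) is positive at $0$ and equals $1-n/2<0$ at $\frac12$. Hence its smaller root $p:=p_n$ is simple and lies in $(0,\frac12)$. Since $(n-1)/n>\frac12$, the number $k:=k_n\in(0,1)$ is well defined. It is a simple zero of $h(k)+h(n-k)$. Put
\[
\omega_*:=h(k)=-h(n-k)>0,\qquad\mu_*:=1-k .
\]
Then $m(\xi,\omega_*)=0$ for $\xi=n-k$ and for $\xi=-k$, and both points lie in $\mu_*+\Z$. From $nc_n=\Omega(k)+\Omega(n-k)$ we get $n\omega_*=(n-k)\Omega(k)-k\Omega(n-k)$. Squaring and using $2\Omega(k)\Omega(n-k)=3np$ gives
\begin{equation}\label{omega}
\omega_*^2=p(1-2p).
\end{equation}

\begin{lemma}\label{lem:two}
The function $m(\cdot,\omega_*)$ has no other zero in $\mu_*+\Z$.
\end{lemma}

\begin{proof}
A zero $\xi=-k-j$ with $j\ge1$ requires $h(k+j)=\omega_*$. For $j<n$ we have $h(k+j)<0$. For $j\ge n$, strict convexity and $h(n)=0$ give $h(k+j)\ge h(n+k)>-h(n-k)=\omega_*$. So there is no such zero.

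The positive zeros are the positive roots of the cubic
\[
\mathsf q(\xi):=\xi^3-(n+1)\xi^2+n(1+2c_n\omega_*)\xi-n\omega_*^2 .
\]
One root is $n-k$. The other two have sum $1+k$ and positive product, so the only candidates in $\mu_*+\Z$ are $1-k$ and $2-k$. For $\xi=1-k$ we have $\omega_*-c_n\xi=\Omega(k)-c_n<0$. A zero there would require $h(k)+h(1-k)=0$, but both terms are positive.

If $2-k$ were a root, the third root would be $2k-1$, so that $\mathsf q(-k)=2n(1-3k)$. On the other hand, $0=nk\,m(-k,\omega_*)=\mathsf q(-k)+2k^3+2nk$. Hence $k^3=n(2k-1)$. This monic cubic has no integer root: $2l-1$ is coprime to $l^3$, so a root $l$ would be $0$ or $1$, which is impossible for $n\ge3$. Thus $k$ would have degree $3$ over $\mathbb Q$. But $k$ is obtained by extracting two square roots, so its degree divides $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}, and of Theorem \ref{thm:main} for $n\ge3$]
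Insert the function $\tau(\alpha_1,\alpha_n,c)$ of Proposition \ref{prop:waves} in the formulas for $W$ and $M$, regarding $\alpha_1,\alpha_n,c$ as independent. Then $M$ is analytic in $(\omega,\mu,\alpha_1,\alpha_n,c)$ near $(\omega_*,\mu_*,0,0,c_n)$. By Lemma \ref{lem:two} we may eliminate all the modes except $e_{n-1}$ and $e_{-1}$. This leaves a symmetric $2\times2$ matrix with diagonal entries $f_1,f_2$ and off-diagonal entry $g$, whose limits are
\[
f_1^*=m(n-1+\mu,\omega),\qquad f_2^*=m(\mu-1,\omega),\qquad 0 .
\]
We apply Lemma \ref{lem:coll} with $(z,\nu)=(\omega,\mu)$. By \eqref{m} and Lemma \ref{lem:disp}(ii),
\[
\varkappa=-\frac{4\Omega(k)\Omega(n-k)}{k(n-k)}=-6 .
\]
Also $\varsigma\ne0$, because $k$ is a simple zero of $h(k)+h(n-k)$.

For $\alpha_n=0$, the coefficient of $\alpha_1^j$ in $M$ shifts frequencies by at most $j$, by Proposition \ref{prop:waves}. The Neumann series for the Schur complement inherits this property. The two remaining modes differ by $n$, so $g|_{\alpha_n=0}=\cO(\alpha_1^n)$. By \eqref{M1} with $\xi=n-k$, $\xi'=-k$, and by \eqref{omega}, at the base point
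\[
\partial_{\alpha_n}g=\frac12\Big(2-p-\frac{2\omega_*^2}p\Big)=\frac32p .
\]
So at the common zero of $f_1$ and $f_2$ we have $g=(\frac32p+o(1))\alpha_n+\cO(\alpha_1^n)$. For a Wilton ripple, Proposition \ref{prop:waves}(i) then gives $\gamma\sim\frac32p|\alpha_n|\ne0$. Lemma \ref{lem:coll}(ii) yields an interval of nonreal roots with $\max|\Im\omega|\sim\gamma/\sqrt6\sim\frac{\sqrt6}4p|\alpha_n|$.
\end{proof}

\appendix
\section{The bifurcation equations}\label{app:A}

We prove Proposition \ref{prop:waves}. The map $\Phi$ in \eqref{Phi} is analytic from $H^4\times\R$ to $H^3$, on functions of zero mean. Its linearization at $(0,c_n)$ has the symbol
\[
\kappa|k|+|k|^{-1}-c_n^2=\frac{(|k|-1)(|k|-n)}{n|k|}.
\]
By Lyapunov--Schmidt reduction, the small solutions are $\tau=\Re(A_1e^{\im x}+A_ne^{\im nx})+\tau_\perp$, where $\tau_\perp=\cO(|A_1|^2+|A_n|^2)$ is analytic in $(A_1,\bar A_1,A_n,\bar A_n,c)$. The amplitudes solve $\Phi_1=\Phi_n=0$, where $\Phi_k:=2\hat\Phi(k)$.

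The equation is invariant under translations and reflection. So in the Taylor series of $\tau$ and of $\Phi(\tau,c)$, the coefficient of $A_1^{i}\bar A_1^{i'}A_n^j\bar A_n^{j'}$ is a real multiple of $e_{i-i'+n(j-j')}$. This gives the claim on the degrees. It also shows that solutions with $A_1=0$ have period $2\pi/n$, so we may assume $A_1\ne0$.

\paragraph{The resonant coefficient is positive.}
Let $C_n$ be the coefficient of $A_1^n$ in $\Phi_n$ at $c=c_n$. To compute it, set formally $\bar A_1=A_n=\bar A_n=0$. Then $\tau$ becomes a power series $t=\frac12Z+\dots$ in $Z:=A_1e^{\im x}$. Also $\theta=\im t$, $e^\tau\cos\theta=\frac12(e^{2t}+1)$, and $|D|$ acts as $\mathsf K:=Z\partial_Z$. In terms of $u:=1-e^{-t}=\sum_{j\ge1}u_jZ^j$,
\[
\Phi=(\kappa\mathsf K+\mathsf K^{-1}-c_n^2)u+\frac{c_n^2}2u^2+\frac12\mathsf K^{-1}\sum_{j\ge2}(j+1)u^j .
\]
For $1<j<n$ the coefficient of $Z^j$ in $\Phi$ vanishes, and $\kappa j+j^{-1}-c_n^2<0$. All the nonlinear terms have positive coefficients and $u_1=\frac12$. By induction, $u_j>0$ for all $j<n$. At order $Z^n$ the linear term vanishes and the remaining terms are positive. Hence $C_n>0$.

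\paragraph{Symmetry and proof of (i).}
Put $\Xi:=A_1^n\bar A_n$. Each monomial of $\bar A_n\Phi_n$ is a real multiple of $|A_1|^{2i}|A_n|^{2j}$ times a power of $\Xi$ or of $\bar\Xi$. The monomial $\bar\Xi$ itself does not occur, as it is not divisible by $\bar A_n$. Since $|\Im\Xi^l|\le l|\Xi|^{l-1}|\Im\Xi|$, we get
\[
0=\Im(\bar A_n\Phi_n)=(C_n+o(1))\Im\Xi .
\]
Translate so that $A_1=\alpha_1>0$. Then $A_n=\alpha_n$ is real and $\tau$ is even. Moreover $\Phi_n=(C_n+o(1))\alpha_1^n$ for $\alpha_n=0$, and $\partial_{\alpha_n}\Phi_n=o(1)$. Thus $\Phi_n=0$ reads $(C_n+o(1))\alpha_1^n=o(1)\alpha_n$, which proves (i).

\paragraph{Proof of (ii).}
For $n=2$ and $c=c_2$, the quadratic part of $\Phi$ is
\begin{equation}\label{quad}
\tfrac32\tau^2-\tfrac12\tau|D|\tau+\tfrac12|D|^{-1}(\tau^2-\theta^2),
\end{equation}
and $\Phi_1$ is odd in $\alpha_1$. With $\delta:=c^2-\frac32$ and $|\alpha|:=|\alpha_1|+|\alpha_2|$, we find
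\[
\Phi_1/\alpha_1=-\delta+\tfrac34\alpha_2+\cO(|\alpha|^2+|\delta||\alpha|),\qquad
\Phi_2=-\delta\alpha_2+\tfrac34\alpha_1^2+\cO(|\alpha|^3+|\delta||\alpha|^2).
\]
The first equation determines $\delta=\frac34\alpha_2+\cO(|\alpha|^2)$ analytically. The second becomes $\alpha_1^2-\alpha_2^2=\cO(|\alpha|^3)$. Hence $\alpha_2/\alpha_1$ is close to $\pm1$, and the implicit function theorem in this variable gives exactly two analytic curves. \qed

\section{The entry $T_{2,-2}$}\label{app:B}

Let $n=2$, $\omega=\mu=0$ and $t:=\frac12s\e$. All the identities below hold to leading order in $\e$. We have $\hat\tau(2)=t$. At frequency $4$ the linear part of $\Phi$ has symbol $\frac34$, and \eqref{quad} contributes $(\frac32-1+\frac14)t^2=\frac34t^2$. So $\hat\tau(4)=-t^2$. From $J=e^{2\tau}$ and $\varphi=e^{-\tau}\cos\theta$ we get
\[
\widehat{e^\tau}(4)=-\tfrac12t^2,\qquad\hat J(4)=\cO(\e^3),\qquad\hat\varphi(2)=-t,\qquad\hat\varphi(4)=2t^2,
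\]
and we recall that $\hat W(2)=2t$. At frequency $4$, the identity $W\varphi=J+c^2|D|\varphi-\frac12De^\tau D\varphi$ reads
\[
\hat W(4)+2t^2-2t^2=12t^2-2(8t^2-2t^2),
\]
so $\hat W(4)=\cO(\e^3)$. Hence $N_{2,-2}=-2\,\widehat{e^\tau}(4)+\hat W(4)=t^2$. The only mode coupled to both $e_2$ and $e_{-2}$ at first order is $e_0$, with $N_{\pm2,0}=2t$ and $N_{0,0}=1$. Therefore
\[
T_{2,-2}=t^2-4t^2=-\tfrac34\e^2=-\tfrac13a^2 .
\]

\begin{thebibliography}{99}
\footnotesize
\bibitem{BBMM} T. Barbieri, M. Berti, A. Maspero and M. Mazzucchelli. \emph{Bifurcation of gravity-capillary Stokes waves with constant vorticity}. J. Differential Equations \textbf{451} (2026), 113753.
\bibitem{BCMV} M. Berti, L. Corsi, A. Maspero and P. Ventura. \emph{Infinitely many isolas of modulational instability for Stokes waves}. arXiv:2405.05854.
\bibitem{CS79} B. Chen and P. G. Saffman. \emph{Steady gravity-capillary waves on deep water. I. Weakly nonlinear waves}. Stud. Appl. Math. \textbf{60} (1979), 183--210.
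\bibitem{DS} S. A. Dyachenko and A. Semenova. \emph{Quasiperiodic perturbations of Stokes waves: secondary bifurcations and stability}. arXiv:2306.17377.
\bibitem{Has} K. Hasselmann. \emph{A criterion for nonlinear wave stability}. J. Fluid Mech. \textbf{30} (1967), 737--739.
\bibitem{HMPS} T.-Y. Hsiao, A. Maspero, S. Pasquali and C. Sun. \emph{Modulational instability of Wilton ripples in deep water}. arXiv:2611.41814.
\bibitem{HW} T.-Y. Hsiao and X. Wang. \emph{Spectral structure of the Benjamin--Feir instability in deep-water gravity-capillary Stokes waves}. arXiv:2604.16724.
\bibitem{HY} V. M. Hur and Z. Yang. \emph{Stable and unstable capillary-gravity waves}. arXiv:2311.01368.
\bibitem{Jones} M. C. W. Jones. \emph{Nonlinear stability of resonant capillary-gravity waves}. Wave Motion \textbf{15} (1992), 267--283.
\bibitem{MS} R. S. MacKay and P. G. Saffman. \emph{Stability of water waves}. Proc. Roy. Soc. London Ser. A \textbf{406} (1986), 115--125.
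\bibitem{McG} L. F. McGoldrick. \emph{Resonant interactions among capillary-gravity waves}. J. Fluid Mech. \textbf{21} (1965), 305--331.
\bibitem{NS} H. Q. Nguyen and W. A. Strauss. \emph{Proof of modulational instability of Stokes waves in deep water}. Comm. Pure Appl. Math. \textbf{76} (2023), 1035--1084.
\bibitem{Pl} P. I. Plotnikov. \emph{Nonuniqueness of solutions of the problem of solitary waves and bifurcation of critical points of smooth functionals}. Izv. Akad. Nauk SSSR Ser. Mat. \textbf{55} (1991), 339--366.
\bibitem{RS} J. Reeder and M. Shinbrot. \emph{On Wilton ripples, II: Rigorous results}. Arch. Rational Mech. Anal. \textbf{77} (1981), 321--347.
\bibitem{SZ} J. Shatah and C. Zeng. \emph{Invariant manifolds for capillary waves and a class of quasilinear PDEs}. arXiv:2602.17844.
\bibitem{SW} C. Sun and E. Wahl\'en. \emph{On the spectral stability of periodic capillary-gravity waves}. arXiv:2509.17534.
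\bibitem{TJ} J. F. Toland and M. C. W. Jones. \emph{The bifurcation and secondary bifurcation of capillary-gravity waves}. Proc. Roy. Soc. London Ser. A \textbf{399} (1985), 391--417.
\bibitem{TDW} O. Trichtchenko, B. Deconinck and J. Wilkening. \emph{The instability of Wilton ripples}. Wave Motion \textbf{66} (2016), 147--155.
\bibitem{Wilton} J. R. Wilton. \emph{On ripples}. Philos. Mag. (6) \textbf{29} (1915), 688--700.
\end{thebibliography}
\end{document}
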